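# Global validity and breakdown of the Lyapunov criterion for synchronization in long-range coupled map lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which initial conditions actually synchronize in lattices of triangular (skew tent) maps with power-law couplings. For global coupling, any number of maps and any skewness, we prove that a negative transversal Lyapunov exponent gives a basin that meets every open set in positive volume, while a positive exponent gives a basin of zero volume. Arbitrarily weak fluctuations of the links then produce synchronization with probability one. For any interaction range, a finite lattice with positive couplings synchronizes from almost every initial condition once chaos is weak enough. In the thermodynamic limit, however, the criterion fails. If the steep branch has width $\delta$, a desynchronized phase survives up to couplings of order $\delta^{2/3}$, although the linear threshold is of order $\delta\ln(1/\delta)$.

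---

Coupled map lattices are a standard testing ground for the synchronization of chaos in extended systems [1]. For couplings that decay as a power of the distance, Anteneodo, Batista and Viana [2], building on [3], charted the parameters for which the completely synchronized (CS) state is linearly stable. Their simulations synchronized in the same domain. By itself, linear stability only ensures that some set of positive volume near the CS state is attracted to it [4]. Results for arbitrary initial conditions use Lipschitz estimates [5], and reach the linear threshold for maps of constant slope [6]. Between these two thresholds, the rigorous global results we know of for skew tent maps concern two sites [7,8]. In particular, Glendinning [8] found parameters for which almost every orbit of two such maps synchronizes. On the other hand, Cencini and Torcini [9] observed numerically that the linear criterion can fail in large lattices of discontinuous or nearly discontinuous maps. In this letter we treat the full nonlinear problem for any number of triangular maps, the continuous example displayed in [2].

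We consider $N\ge2$ sites on a ring, evolving by

$$x_{n+1}=T(x_n)={\bf F}f(x_n),\qquad {\bf F}=(1-\varepsilon){\bf I}+\varepsilon{\bf K}. \tag{1}$$

Here $K_{ii}=0$, $K_{ij}\propto r_{ij}^{-\alpha}$ with $r_{ij}$ the distance along the ring, and the rows of ${\bf K}$ sum to one. We take $0\le\varepsilon\le1$, so that $Q=[0,1]^N$ is invariant. The local map and its Lyapunov exponent are

$$f(x)=\min\Big\{\frac xw,\frac{1-x}{1-w}\Big\},\qquad \lambda_U=-w\ln w-(1-w)\ln(1-w),$$

with $0<w<1$.

Let $d(x)=\max_ix^{(i)}-\min_ix^{(i)}$. An orbit *synchronizes* if $d(x_n)\to0$, and the *basin* $\mathcal B$ is the set of initial points of such orbits. The synchronization manifold (SM) is $\{m{\bf 1}:0\le m\le1\}$, where ${\bf 1}=(1,\dots,1)$. If $\rho$ is the norm of ${\bf F}$ on ${\bf 1}^\perp$, the largest transversal exponent is

$$\lambda^\perp=\lambda_U+\ln\rho .$$

The domain of [2] is $\lambda^\perp<0$. The Lipschitz condition is $\rho<\min(w,1-w)$, which is strictly stronger unless $w=1/2$.

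We first need a quantitative form of the local result [4]. For $0<r<1$ and $0<s\le1$, put

$$M_n(m)=|(f^n)'(m)|,\quad \Delta(m)=\inf_{n\ge0}\frac{|f^n(m)-w|}{r^nM_n(m)},\quad \varphi=r^s\big[w^{1-s}+(1-w)^{1-s}\big].$$

If $r<e^{-\lambda_U}$, then $\varphi<1$ for small $s$.

**Lemma 1.** *Suppose $\varphi<1$. For each $\eta>0$ there is a set of values of $m$, of measure at most $(2\eta)^s/(1-\varphi)$, outside which the following holds. If stochastic matrices ${\bf F}_n$ and a point $x_0\in Q$ satisfy $\|{\bf F}_{n-1}\cdots{\bf F}_0x_0-m{\bf 1}\|_\infty\le\eta r^n$ for all $n\ge0$, then the orbit $x_{n+1}={\bf F}_nf(x_n)$ synchronizes.*

*Proof.* If $\Delta(m)>\eta$, induction shows that all sites lie on the same branch as $f^n(m)$, and that

$$x_n-f^n(m){\bf 1}=(f^n)'(m)\,({\bf F}_{n-1}\cdots{\bf F}_0x_0-m{\bf 1}).$$

For uniform $m$, the point $f^n(m)$ is uniform and independent of $M_n$, and $E(r^nM_n)^s=\varphi^n$. Hence $r^nM_n\to0$ almost everywhere. Moreover, the set $\{\Delta\le\eta\}$ has measure at most $\sum_nE\min(1,2\eta r^nM_n)\le(2\eta)^s/(1-\varphi)$. ∎

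We begin with the role of the coupling strength at $\alpha=0$. With a bar denoting the lattice average, Eq. (1) becomes

$$x^{(i)}_{n+1}=af(x_n^{(i)})+(1-a)\overline{f(x_n)},\qquad a=1-\frac{\varepsilon N}{N-1},\qquad\rho=|a|. \tag{2}$$

**Theorem 1.** *Let $\alpha=0$, let $N$, $w$, $\varepsilon$ be arbitrary, and let $U\subset Q$ be open and nonempty.*

*(a) Some iterate $T^nU$ contains the whole SM.*

*(b) If $\lambda^\perp<0$, then $\mathcal B\cap U$ has positive volume.*

*(c) If $\lambda^\perp>0$, then $\mathcal B$ has zero volume.*

By (a), every closed set that attracts an open set contains the SM. So at no coupling is there a stable periodic orbit, or a cluster or band attractor away from the SM.

The case $a=0$ is trivial, so let $a\neq0$. States made of $q$ clusters of prescribed sizes form an invariant cube $[0,1]^q$. On it, $T$ has the form (2) with a weighted average, and its affine pieces have determinant $a^{q-1}\prod_if'(x^{(i)})$.

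The key step is to show that two clusters must cross. Crossings of the diagonal were derived from volume growth in [10], for two sites or for weak coupling. Here $T$ may contract volume strongly, and we compensate by rescaling each gap between clusters separately.

**Lemma 2.** *If $q\ge2$ and $B\subset[0,1]^q$ is an open ball, then some difference $x_n^{(i)}-x_n^{(j)}$ takes both signs on $B$.*

*Proof.* Suppose not. Discard the null set of points for which, at some time, two coordinates coincide or one equals $w$. For each $n$, the order of the coordinates of $x_n$ is then the same throughout $B$. By (2), so is the order of the values $f(x_n^{(i)})$.

Call the coordinate with the largest value of $f$ the *leader*, and let $\zeta_n$ be its position. A coordinate to the left of the leader must lie on the left branch, and one to its right on the right branch. Thus only the leader's branch can depend on the point of $B$.

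For each non-leader $i$, define two gaps:

- $g$ is the distance from $x_n^{(i)}$ to the adjacent coordinate $x_n^{(i^*)}$ in the direction of the leader;
- $g'$ is $|a|$ times the distance from $f(x_n^{(i)})$ to the next larger value of $f$.

As $i$ varies, $g$ runs through the $q-1$ gaps of $x_n$, and $g'$ through those of $x_{n+1}$. Since $f(x_n^{(i^*)})>f(x_n^{(i)})$ and $f$ is concave,

$$g'\le|af'(x_n^{(i)})|\,g. \tag{3}$$

If $i^*$ is the leader and lies on the other branch, then $g$ can be replaced on the right by $g-|\zeta_n-w|$. As $g\le1$, this gives

$$g'\le|af'(x_n^{(i)})|\,g\,(1-|\zeta_n-w|). \tag{4}$$

Neither the pairing $g\to g'$ nor the factor $|af'|$ depends on the point of $B$. Follow each gap through these pairings and divide it by its accumulated factors. By (3), the resulting vector $\hat g_n\in[0,1]^{q-1}$ is nonincreasing in each component.

Let $\tau$ be the word formed by the leader's first $n$ branches, and $p_\tau$ the product of their lengths, each $w$ or $1-w$. The gaps together with $\zeta_n$ are unimodular coordinates for $x_n$. The rescaling cancels every factor of the determinant except the leader's slope. For given $\tau$, the map $x_0\mapsto(\hat g_n,\zeta_n)$ is therefore affine with Jacobian $1/p_\tau$, and

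$$\operatorname{vol}\{x_0\in B:\ \text{word }\tau,\ (\hat g_n,\zeta_n)\in E\}\le p_\tau\operatorname{vol}E \tag{5}$$

for every measurable $E\subset[0,1]^q$. Since $\sum_\tau p_\tau=1$, the density of $(\hat g_n,\zeta_n)$ is at most one for all $n$.

It follows that the limits of the components of $\hat g_n$ are positive almost everywhere, so their successive ratios tend to one. It also follows that $\operatorname{vol}\{|\zeta_n-w|\le\eta\}\le2\eta$ for all $n$ and $\eta$.

Choose a coordinate adjacent to the leader, and let $b_n$ be its branch. By (4) and the two facts just proved, the volume of the set where the leader's branch differs from $b_n$ tends to zero. For fixed $k$, the volume of the set where the leader takes the branches $b_n,\dots,b_{n+k-1}$ thus tends to $\operatorname{vol}B$. By (5) that volume is at most $\max(w,1-w)^k$, a contradiction for large $k$. ∎

*Proof of Theorem 1.* (a) The difference supplied by Lemma 2 is continuous and piecewise affine, and its zero set disconnects $B$. That zero set is a finite union of convex sets, so one of them has dimension $q-1$. The map $T^n$ is affine and invertible on it. Hence $T^nB$ contains an open ball of a cube with $q-1$ clusters. Descending from $q=N$ to $q=1$, we reach a nondegenerate segment of the SM. Further iterates of $f$ stretch it over the whole SM.

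(b) We prove a stronger statement for later use. Fix a ball $B$ and $0<r<e^{-\lambda_U}$, and let $\Pi$ be the orthogonal projection onto ${\bf 1}^\perp$.

> (∗) There is an $n$ with the following property. If stochastic matrices ${\bf F}_k$ satisfy $\|\Pi{\bf F}_k\|\le r$ for all $k$, and the first $n$ of them are close enough to the matrix of (2), then a subset of $B$ of positive volume synchronizes.

Take $n$ from (a). The set $T^nB$ is a finite union of convex sets with nonempty interior, one for each itinerary. One of them contains a segment $J{\bf 1}$ of positive length. Let $V$ be its interior, let $b\in V$, and let $I$ be a nondegenerate compact interval interior to $J$.

By convexity, $I{\bf 1}+tb\subset V$ for small $t>0$. So for every $\eta>0$ there is a closed ball $Y$ of vectors of norm at most $\eta$ with $I{\bf 1}+Y\subset V$. This compact set is still covered by the same affine piece when the first $n$ matrices are slightly perturbed.

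For $y\in Y$, let $z_k$ be its image under the next $k$ matrices. Then $d(z_k)\le2\eta r^k$, and the intervals spanned by the coordinates of $z_k$ are nested. They shrink to a number $c(y)$, so $\|z_k-c(y){\bf 1}\|_\infty\le2\eta r^k$. If $\eta$ is small, Lemma 1 applied to $m+c(y)$ shows that $m{\bf 1}+y$ synchronizes for at least half of the $m\in I$. Fubini's theorem gives (∗), and taking $r=|a|$ gives (b).

(c) Call a time *split* if the sites are not all on one branch. At a late split time, a synchronizing orbit is close to $w{\bf 1}$. Since $w\mapsto1\mapsto0\mapsto0$, the next split is long delayed. Hence, for any $\omega>0$, we have $\mathcal B\subset\liminf E_n$, where $E_n$ is the set of points with at most $\omega n$ splits before time $n$.

Let $\tau$ now be the branch word of site 1, and put $X=|a|^n/p_\tau$. Write $\Omega$ for any factor bounded by a constant times $e^{\epsilon(\omega)n}$, with $\epsilon(\omega)\to0$ as $\omega\to0$. Each $\tau$ is compatible with at most $\Omega$ itineraries in $E_n$. On each of them,

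$$|\det DT^n|\ge X^{N-1}/(p_\tau\Omega),\qquad d(x_n)\le\Omega X .$$

The image has volume at most $\Omega\min(1,X^{N-1})$. Therefore, for $0<s\le1$,

$$\operatorname{vol}E_n\le\Omega\sum_\tau p_\tau\min(X^{1-N},1)\le\Omega\,\Big(|a|^{-s}\big[w^{1+s}+(1-w)^{1+s}\big]\Big)^n .$$

The logarithm of the base vanishes at $s=0$, with derivative $-\lambda^\perp<0$. Choosing $s$ and then $\omega$ small gives $\operatorname{vol}E_n\to0$. ∎

Part (b) does not assert that the basin has full volume. Any remaining obstruction is, however, destroyed by arbitrarily weak noise that preserves the SM. At each step, multiply every off-diagonal entry of ${\bf F}$ by an independent factor uniform in $[1-\sigma,1+\sigma]$, and adjust the diagonal so that the rows sum to one.

**Theorem 2.** *Let $0<\sigma<1$, and suppose that*

$$0<(1+\sigma)\varepsilon\le1,\qquad\rho+2\sigma\varepsilon<e^{-\lambda_U},\qquad(N/2)^\alpha<\frac{1+\sigma}{1-\sigma}.$$

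*Then every initial condition synchronizes with probability one.*

At $\alpha=0$, this covers every $\varepsilon<1$ with $\lambda^\perp<0$, for all small $\sigma$.

*Proof.* The random matrices are stochastic and satisfy $\|\Pi{\bf F}_n\|\le\rho+2\sigma\varepsilon$. By the last hypothesis, the ranges of their off-diagonal entries share an interval. Their support therefore contains a matrix of the form (2) with $a\ne0$. If $\pi(x)$ is the probability of synchronizing from $x$, then (∗) gives $\int_B\pi>0$ for every ball $B$.

Suppose that $d(f(x_0))\ge\eta$. The coordinates of $x_1$ are independent. Each is a constant plus a sum of independent centered uniform variables with half-widths at most one. At least one half-width is at least $b=\frac12\sigma\varepsilon\eta\min_{i\ne j}K_{ij}$. Requiring each of the other variables to be smaller than $b/2N$ in modulus shows that the coordinate has density at least $\frac12(b/2N)^N$ on an interval of length $b$.

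Every cube of side $b$ in $Q$ contains one of finitely many fixed balls. Hence $\pi(x_0)\ge c(\eta)>0$.

Along a non-synchronizing orbit, $\limsup d(f(x_n))\ge\limsup d(x_{n+1})>0$, so $\limsup\pi(x_n)>0$. By Lévy's zero–one law, $\pi(x_n)\to0$ on almost all such orbits. They therefore have probability zero. ∎

We now return to the deterministic lattice and turn to the role of its size. From here on $w=1-\delta$ with $\delta\le1/2$, and we say that a site *fires* when it lies on the steep branch $x>w$. For $\alpha<1$ and $N\to\infty$, the linear criterion predicts synchronization for $\varepsilon_c<\varepsilon\le1$, where [2]

$$\varepsilon_c=\frac{1-e^{-\lambda_U}}{1-\chi(\alpha)}\sim\frac{\delta\ln(1/\delta)}{1-\chi(\alpha)}\qquad(\delta\to0).$$

Here $\chi(\alpha)<1$ is the limit of the second eigenvalue of ${\bf K}$, and $\chi(0)=0$. Let $\Sigma_n$ be the standard deviation of $x_n$ across the lattice.

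**Theorem 3.** *There are absolute constants $c,C>0$ with the following property. Let $C\delta\le\varepsilon\le c\,\delta^{2/3}$, and let the initial values be independent, with a common density of either of two kinds:*

*(i) any density supported in $[w-\delta/(4\varepsilon),\,w]$ with total variation at most $c/\sqrt\varepsilon$, for instance the uniform one on that interval;*

*(ii) the uniform density on $[0,1]$, provided also that $\varepsilon\le\delta\log_2(c/\varepsilon)$.*

*Then the following hold.*

*(a) For $0\le\alpha\le1$ and every $n$, $\Sigma_n$ converges in probability, as $N\to\infty$, to a limit at least $\varepsilon/2$.*

*(b) For $\alpha=0$ there is $b>0$, independent of $N$, such that for large $N$, with probability at least $1-e^{-bN}$, one has $\Sigma_n\ge\varepsilon/2$ for all $n\le b\sqrt N$.*

For each $\alpha<1$, the desynchronized phase thus extends beyond $\varepsilon_c$ by a factor that diverges as $\delta\to0$. Uniformly random initial conditions stay desynchronized up to $\varepsilon\sim\delta\ln(1/\delta)/\ln2$. This exceeds $\varepsilon_c$ whenever $\chi(\alpha)<1-\ln2$.

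The mechanism is a feedback: firing lowers the mean field, which limits further firing. We describe it for Eq. (2), with $\gamma=1-a$. In the infinite lattice, as in the mean-field treatments [11], we have $\gamma=\varepsilon$ and bars denote expectations. Below, $O(\cdot)$ hides absolute constants.

Put $u=x-w$, $u_\pm=\max(\pm u,0)$, and $y=1-f(x)=-u/w+u_+/(\delta w)$. Then

$$u_{n+1}=v_n-\max(Su_n,-\theta u_n),\qquad v_n=\delta-\gamma\bar y_n\le\delta, \tag{6}$$

where $S=a/\delta$ and $\theta=a/w=1-\beta$, with $\gamma/2\le\beta\le\gamma$. Since $\bar u_{n+1}=\delta-\bar y_n$, the drive obeys

$$v_{n+1}=\frac{v_n}w+\beta\delta-\frac\gamma{\delta w}\,\overline{(u_{n+1})_+}. \tag{7}$$

Define

$$v_*=\delta\sqrt{\gamma/2},\qquad P=\frac1{2\gamma},\qquad W(u)=1+\frac{\beta u_-}{v_*}.$$

Suppose that $v_n\in[v_*,\delta]$ and

$$\overline{(u_{n+1})_+}\le Pv_n^2/2+\delta^2/8. \tag{8}$$

With $t=v_n/\delta$, Eq. (7) gives $v_{n+1}/\delta\ge t-t^2/2+\gamma/4$. The right side increases on $[0,1]$ and has the fixed point $v_*/\delta$. So (8) implies $v_{n+1}\in[v_*,\delta]$.

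Because $u_{n+1}\le v_n$, condition (8) holds in the infinite lattice whenever the density of $u_{n+1}$ is at most $P$. The next lemma closes this loop. It uses variation estimates in the spirit of Lasota and Yorke [12], adapted to a map whose flat branch contracts.

**Lemma 3.** *There is an absolute $c_0>0$ such that, for $c$ small and $C$ large, the following holds. Let $u_0$ have a density $p_0$ supported in $[-1,\delta]$ with $\int W|dp_0|\le c_0/\gamma$. Iterate the map in (6) with arbitrary numbers $v_n\in[v_*,\delta]$. Then all the densities $p_n$ are at most $P$.*

*Proof.* The interval $[-1,\delta]$ is invariant. The density $p_{n+1}$ vanishes above $v_n$, and for $u<v_n$

$$p_{n+1}(u)=\theta^{-1}p_n\Big(\frac{u-v_n}\theta\Big)+S^{-1}p_n\Big(\frac{v_n-u}S\Big). \tag{9}$$

Let $V_n$ be the total upward variation of $p_n$, and $o_n$ the part of it located in $u>0$. For $n\ge1$, let $D_n$ be the downward variation, excluding the jump at the upper edge $v_{n-1}$. Then

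$$\sup p_n\le V_n=D_n+p_n(v_{n-1}^-).$$

By (9), variation in $u<0$ is transported with its sign and multiplied by $\theta^{-1}$. Variation in $u>0$ changes sign and is multiplied by $S^{-1}$. Hence

$$V_{n+1}\le\theta^{-1}(V_n-o_n)+S^{-1}V_n\le V_n/a. \tag{10}$$

We prove $V_n\le P$ by induction. Let $h=\lceil1/\beta\rceil$, so that $a^{-h}$ and $\theta^{-h}$ are $O(1)$. For $n\le h$, the claim follows from (10) if $c_0$ is small.

Assume that $V_k\le P$ for $k<n$. Since $\theta/S\le\beta$, Eq. (10) gives $o_k\le(1+\beta)V_k-(1-\beta)V_{k+1}$. Over any $j$ consecutive times before $n$, this telescopes to

$$\sum o_k\le(1+2\beta j)P. \tag{11}$$

If $u$ and its image $u'$ are both negative, then $W(u')\le\theta W(u)$. An uninterrupted passage along the flat branch starting at $u$ therefore amplifies variation by at most $2W(u)$. On $[-1,\delta]$ we have $W\le1/\delta$ and $W/S=O(\sqrt\gamma)$. In particular, such a passage lasts $O(\beta^{-1}\ln(1/\delta))$ steps.

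The variation counted in $D_n$ comes either from $p_0$ or from some $o_k$, followed by one such passage. With (11), this gives

$$D_n\le2c_0/\gamma+O\big(\sqrt\gamma\ln(1/\delta)\big)P, \tag{12}$$

and the same bound holds at earlier times.

To bound the edge value for $n>h$, apply (9) $h$ times along the flat-branch preimages of $v_{n-1}$. The last preimage is a point $z\le-(h-1)v_*$, and

$$p_n(v_{n-1}^-)\le\theta^{-h}\big[p_{n-h}(z^-)+hP/S\big].$$

On $(z,0)$, the density $p_{n-h}$ is at least $p_{n-h}(z^-)-D_{n-h}$. Its integral is at most one, so $p_{n-h}(z^-)\le D_{n-h}+1/|z|$. Combining this with (12),

$$V_n/P=O\big(c_0+\sqrt\gamma\ln(1/\delta)+\gamma^{3/2}/\delta+\delta/\gamma\big).$$

This is at most one for $c_0$ and $c$ small and $C$ large. ∎

*Proof of Theorem 3.* We first reach the setting of Lemma 3. In case (i), $v_0\ge\delta/2$ and $W=O(\gamma^{-1/2})$ on the support, so the lemma applies at once.

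In case (ii), $y_0$ is uniform on $[0,1]$. From time 1 until the first subsequent firing,

$$u_n=U_n-w\theta^ny_0,\qquad U_n=w\big[(1-\bar y_0)w^{-n}+\bar y_0\theta^n-1\big].$$

For $\bar y_0=1/2$, the sequence $U_n$ is convex and $U_1\le-\delta$. Let $n_1$ be the last time with $U_n\le-\delta$. Then $w^{-n_1}<2$, so $U_{n_1+1}-U_{n_1}\le\delta$ and $U_{n_1}>-2\delta$.

Write $\theta=w^\nu$. Under the hypotheses, $\gamma/\delta-2\le\nu\le\gamma/\delta$. At the last time with $w^{-n}\le3/2$, we have $\theta^n\le1.4^{-\nu}\le1/4$, and so $U_n\le-\delta$. The width $\ell=w\theta^{n_1}$ therefore satisfies

$$\frac\gamma{4c}\le w\,2^{-\gamma/\delta}\le\ell\le1.4^{-\nu}\le\frac\delta{8\gamma}.$$

Whenever $|\bar y_0-1/2|\le\delta/4$, no site fires at times $1,\dots,n_1$, and $u_{n_1}=U-\ell y_0$ with $U\in[-3\delta,0]$. This gives $v_{n_1}\ge\delta/2$. For each such $U$, the weighted variation of the density is $O(1/\ell+\sqrt\gamma/\delta)\le c_0/\gamma$. The spread is larger at earlier times, so we restart the clock at $n_1$.

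In the infinite lattice, Lemma 3 and (8) now give $v_n\ge v_*$ and $p_n\le P$ for all $n$, by induction. A density bounded by $P$ has variance at least $1/(12P^2)=\gamma^2/3$.

(a) Let $\hat x_n^{(i)}$ be the independent orbits that start from the given initial values and are driven by the limiting mean field. Put $e_n=\max_iE|x_n^{(i)}-\hat x_n^{(i)}|$. Since $\sum_jK_{ij}^2\le\max K_{ij}$,

$$e_{n+1}\le e_n/\delta+(\max K_{ij})^{1/2}.$$

For $\alpha\le1$, $\max K_{ij}\to0$. Hence $e_n\to0$ for each $n$, and the law of large numbers gives the claim.

(b) In case (ii), the condition on $\bar y_0$ fails with exponentially small probability. Fix deterministic parameters $v_0,\dots,v_{n-1}\in[v_*,\delta]$, together with $U\in[-3\delta,0]$ in case (ii). The sites driven by these parameters are independent, and Lemma 3 bounds their densities by $P$.

By Hoeffding's inequality, the lattice averages of $(u_k)_+$, $u_k$ and $u_k^2$ lie within $\delta^2/100$ of their expectations for all $k\le n$, except with probability $6(n+1)e^{-b_1N}$. Here $b_1>0$ depends only on $\delta$.

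Each $u_k$ is Lipschitz in the parameters, with constant at most $(n+1)\delta^{-n}$. A grid of $e^{b_2n^2}$ parameter values, with $b_2$ depending only on $\delta$, thus makes these estimates uniform with tolerance $\delta^2/8$. For $n\le b\sqrt N$ and $b$ small, the union bound is exponentially small.

On the remaining event, (8) holds for every admissible drive. By induction, the actual drive stays admissible. The variance is then at least $\gamma^2/3-O(\delta^2)\ge\varepsilon^2/4$. ∎

Finally, we consider the role of chaoticity in a finite lattice of arbitrary range. Let $\kappa=\min_{i,j}F_{ij}$. It satisfies $\min(1-\varepsilon,\varepsilon N^{-1-\alpha})\le\kappa\le1/N$.

**Theorem 4.** *There is an absolute constant $c>0$ such that, if $w\ge1/2$ and $\lambda_U\le c\kappa^3$, then almost every initial condition of (1) synchronizes.*

This applies to every $N$, every finite $\alpha$ and every $0<\varepsilon<1$ once $\delta$ is small. The Lipschitz condition would instead require $\rho<\delta$.

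*Proof.* We use an invariant cone and a growth lemma of Chernov's type [13]. Note that $\delta\ln(1/\delta)\le c\kappa^3$. Measure lengths in the $\ell^1$ norm. Call a vector $\xi\neq0$, or a segment parallel to it, *admissible* if $\min_i\xi_i\ge\kappa\|\xi\|/2$. The vector ${\bf 1}$ is admissible.

If no site fires, the tangent map is ${\bf F}/w$. It preserves admissibility and expands lengths by $1/w$.

If some sites fire, then before ${\bf F}$ acts they carry a negative vector of norm $A\ge\kappa\|\xi\|/2\delta$. The other sites carry norm at most $2\|\xi\|\le\kappa A/2$. After ${\bf F}$ acts, all coordinates are at most $-\kappa A/2$, and the norm lies in $[A/2,A]$. The image is admissible up to sign, and the expansion is at least $\kappa/4\delta$.

Take an admissible segment of length $\ell$. Partition it according to the first firing time $t$ and the set of sites that fire at that time. All coordinates are monotone along the segment, so there are at most $N$ pieces for each $t$. The map $T^{t+1}$ sends each piece onto an admissible segment, with expansion at least $w^{-t}\kappa/4\delta$.

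Before the first firing, $x_t=w^{-t}{\bf F}^tx_0$, and $d({\bf F}x)\le(1-2\kappa)d(x)$. Hence

$$d(x_t)\le(1-\kappa)^t\le\delta^2\quad\text{for }t\ge t_0=\lceil2\kappa^{-1}\ln(1/\delta)\rceil .$$

A first firing at $t\ge t_0$ thus requires $\bar x_0\le w^t\le\bar x_0/(1-2\delta)$. As $\bar x_0$ ranges over an interval of length $\ell/N$, the sum of $w^t$ over these times is at most $4+\ell/(N\delta)$. Consequently,

$$\sum_{\rm pieces}\frac1{\rm expansion}\le\frac{4\delta N}\kappa\Big(t_0+4+\frac\ell{N\delta}\Big)\le\frac12+\frac{4\ell}\kappa .$$

Choose a point uniformly on the segment, and let $\ell_k$ be the length of the segment that carries it after $k$ such rounds. The point remains uniform on that segment, and

$$E(1/\ell_{k+1})\le\tfrac12E(1/\ell_k)+4/\kappa .$$

For large $k$, Markov's inequality gives $\ell_k\ge\kappa/20$ with probability at least $1/2$.

On the lower half of a segment this long, every coordinate is at most $1-\kappa^2/80\le w^{t_0+1}$. No site fires up to time $t_0$. At that time $d\le\delta^2$, and the mean is uniform on an interval of length at least $\kappa^2/40$.

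Apply Lemma 1 with $m$ equal to this mean, $r=1-\kappa$, $s=1/2$ and $\eta=\delta^2$. Then $\varphi\le1-\kappa/4$, and the exceptional set has measure at most $6\delta/\kappa\le\kappa^2/80$. So at least half of the lower half synchronizes.

Every admissible segment therefore has at least $1/8$ of its length in $\mathcal B$. Lebesgue's density theorem on the lines parallel to ${\bf 1}$, followed by Fubini's theorem, completes the proof. ∎

In summary, for any finite number of globally coupled triangular maps, the sign of $\lambda^\perp$ decides whether the basin of the CS state has positive volume in every open set or has zero volume. The basin has full volume at any interaction range under the condition of Theorem 4, and synchronization is almost sure under the weak fluctuations of Theorem 2. In the thermodynamic limit, by contrast, the lattice can remain desynchronized far inside the linear domain, for every $\alpha<1$. We have not shown that the noiseless basin has full volume throughout that domain, and we do not claim that the exponent $2/3$ or the lifetime $\sqrt N$ is optimal.
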